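# Exact dimensionality by guessing the code: a short proof of the Feng–Hu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Hu proved that the projection of an ergodic measure under a conformal iterated function system, or a direct product of such systems, is exact dimensional, with no separation condition. They expressed the dimension through projection entropies and Lyapunov exponents. We give a short proof of these results in their full generality, including the bounds for non-conformal $C^1$ systems and non-ergodic measures. The proof uses no disintegration of measures, no covering or differentiation theorem, no Maker ergodic theorem and no Ledrappier–Young counting argument. It rests on the chain rule for information and one estimate: a small cube containing a point says as much about the initial symbols of its code as the point itself does.

## 1. Introduction

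### Setting

Let $\Phi=\{S_i\}_{i=1}^\ell$ be a **$C^1$ iterated function system** (IFS) on a compact set $X\subset\mathbb R^d$. This means that each $S_i:X\to X$ extends to a contracting $C^1$ diffeomorphism $U\to S_i(U)\subset U$ on an open set $U\supset X$.

Let $K$ be the attractor, $\sigma$ the shift on $\Sigma=\{1,\dots,\ell\}^{\mathbb N}$, and $\pi:\Sigma\to K$ the coding map. With $x|n=x_1\cdots x_n$ and $S_{x|n}=S_{x_1}\circ\cdots\circ S_{x_n}$, we have
$$\pi x=S_{x|n}(\pi\sigma^n x).$$
Fix a $\sigma$-invariant Borel probability measure $m$, not necessarily ergodic, and put $\mu=m\circ\pi^{-1}$. "Almost everywhere" refers to $m$ unless stated otherwise. Logarithms are to base $2$; this does not affect ratios of entropies to exponents.

For a finite Borel partition $\xi$ of $\Sigma$ and a sub-$\sigma$-algebra $\mathcal F$ of the Borel $\sigma$-algebra $\mathcal B$, write
$$I(\xi\mid\mathcal F)=-\sum_{A\in\xi}1_A\log m(A\mid\mathcal F),\qquad H(\xi\mid\mathcal F)=\int I(\xi\mid\mathcal F)\,dm .$$
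We omit $\mathcal F$ when it is trivial. We identify a finite partition with the algebra it generates, and $\xi(x)$ is the atom containing $x$. We use the following notation:

- $\mathcal P_n$ is the partition into cylinders $[w]$ of length $n$.
- $\mathcal D_t$, for $t\in\mathbb N$, is the partition into $\pi$-preimages of the half-open dyadic cubes of side $2^{-t}$.
- $\mathcal A$ is the $\sigma$-algebra generated by $\pi$, so that $\mathcal D_t\uparrow\mathcal A$.
- $\mathcal I_L$ is the $\sigma$-algebra of $\sigma^L$-invariant sets.

The **local projection entropy** of Feng and Hu is
$$h_\pi=\mathbb E(f\mid\mathcal I_1),\qquad f=I(\mathcal P_1\mid\sigma^{-1}\mathcal A)-I(\mathcal P_1\mid\mathcal A).$$
Its integral is the projection entropy $h_\pi(\sigma,m)$.

Let $M_n(x)=S'_{x|n}(\pi\sigma^nx)$, and let $\kappa(M)=\|M^{-1}\|^{-1}$ be the smallest singular value of $M$. The lower and upper **Lyapunov exponents** are
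$$\underline\lambda=-\lim_{n\to\infty}\tfrac1n\log\|M_n\|,\qquad \overline\lambda=-\lim_{n\to\infty}\tfrac1n\log\kappa(M_n).$$
Since $M_{n+k}=M_n\cdot(M_k\circ\sigma^n)$, Kingman's subadditive ergodic theorem shows that these limits exist a.e. and in $L^1$, and are $\sigma$-invariant. They lie between two positive constants. The IFS is **$m$-conformal** if they agree a.e., and we then write $\lambda$ for their common value. Conformal and weakly conformal systems are $m$-conformal for every $m$.

Finally, $\underline{\dim}(\mu,z)$ and $\overline{\dim}(\mu,z)$ are the lower and upper limits of $\log\mu(B(z,r))/\log r$ as $r\to0$. When they agree we write $\dim(\mu,z)$. The measure is **exact dimensional** if $\dim(\mu,z)$ exists and is constant $\mu$-a.e. The constant is then its Hausdorff dimension [Yo].

### The theorem

**Theorem A** ([FH, Theorems 2.6 and 2.8]). *For every $C^1$ IFS and every invariant $m$,*
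$$\frac{h_\pi(x)}{\overline\lambda(x)}\le\underline{\dim}(\mu,\pi x)\le\overline{\dim}(\mu,\pi x)\le\frac{h_\pi(x)}{\underline\lambda(x)}\qquad\text{for a.e. }x.$$
*In particular, if $\Phi$ is $m$-conformal, then $\dim(\mu,\pi x)=h_\pi(x)/\lambda(x)$ a.e. If $m$ is also ergodic, then $\mu$ is exact dimensional, of dimension $h_\pi(\sigma,m)/\int\lambda\,dm$.*

The **direct product** of $C^1$ systems $\Phi_j=\{S_{i,j}\}_{i=1}^\ell$ in $\mathbb R^{d_j}$, $1\le j\le k$, consists of the maps
$$S_i(z_1,\dots,z_k)=(S_{i,1}z_1,\dots,S_{i,k}z_k).$$

**Theorem B** ([FH, Theorem 2.11]). *Let $\Phi=\Phi_1\times\cdots\times\Phi_k$, where each $\Phi_j$ is $m$-conformal with exponent $\lambda_j$. Let $\pi_j$ be the coding map of $\Phi_1\times\cdots\times\Phi_j$, and put $h_{\pi_0}=0$. For a.e. $x$ such that $\lambda_1(x)\le\cdots\le\lambda_k(x)$,*
$$\dim(\mu,\pi x)=\sum_{j=1}^k\frac{h_{\pi_j}(x)-h_{\pi_{j-1}}(x)}{\lambda_j(x)}.$$

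Permuting the factors is an isometry. Applying Theorem B to each of the $k!$ orderings therefore shows that $\dim(\mu,z)$ exists $\mu$-a.e. If $m$ is ergodic, all the functions in the formula are a.e. equal to their integrals, so $\mu$ is exact dimensional. This gives both parts of [FH, Theorem 2.11].

### Previous proofs

Feng and Hu write the mass of a ball as a telescoping product along an orbit. They control the factors by differentiation of measures and a maximal inequality, and average their logarithms by Maker's ergodic theorem. For Theorem B they do this for conditional measures on the fibres of each $\pi_j$. They then combine the fibre dimensions by two arguments adapted from Ledrappier and Young [LY].

The shortest proofs I know of Theorem A and its variants keep the telescoping scheme. Examples are Falconer and Jin [FJ] for random self-similar measures, Mukherjee [Mu] for random $C^1$ diffeomorphisms, and Nakajima [Na] for rational semigroups. A textbook account of the subject is [BSS].

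With several exponents, Feng [Fe] proved exact dimensionality for ergodic measures of affine systems. Brown and Rodriguez Hertz [BRH] proved it for contracting stationary measures of $C^{1+\alpha}$ systems. Both use the Ledrappier–Young method.

### What is new

The theorems are Feng and Hu's. The contribution is the proof, which has two main steps.

1. An explicit rule for guessing the code shows that conditioning on a sufficiently small cube is asymptotically the same as conditioning on the exact point (Proposition 4). This holds for every $C^1$ IFS.
2. Both theorems follow from this by one chain-rule identity for finite partitions (Section 5). In particular, the product formula needs no fibre measures and no fibre dimensions.

Several ingredients are borrowed. Lemma 1 is the likelihood-ratio inequality of Barron [Ba] and of Algoet and Cover [AC], whose sandwich proof of the Shannon–McMillan–Breiman theorem is the model for Section 4. Tong [To] recently used comparisons of this kind to replace the maximal-function and differentiation estimates in the Ledrappier–Young transverse entropy argument, for $C^1$ diffeomorphisms with dominated splitting. That is the closest precedent I know for step 1. Lemma 2 is essentially [FH, Theorem 2.2(iii)], and identity (4) in its proof comes from [FH, Lemmas 4.7–4.8]. Lemma 3 is a routine distortion estimate. All three lemmas are proved below.

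### Facts used without proof

Besides the existence of the exponents, we use only the following textbook facts [Pa, Wa].

- **Information.** We have the chain rule $I(\xi\vee\eta\mid\mathcal F)=I(\xi\mid\mathcal F)+I(\eta\mid\xi\vee\mathcal F)$, and $I(\sigma^{-1}\xi\mid\sigma^{-1}\mathcal F)=I(\xi\mid\mathcal F)\circ\sigma$. The entropy $H(\xi\mid\mathcal F)$ decreases as $\mathcal F$ increases, and $H(\xi\mid\mathcal F_s)\to H(\xi\mid\mathcal F)$ if $\mathcal F_s\uparrow\mathcal F$.
- **Birkhoff's theorem.** For $\psi\in L^1$, the averages $\frac1N\sum_{j<N}\psi\circ\sigma^{jL}$ converge to $\mathbb E(\psi\mid\mathcal I_L)$ a.e. and in $L^1$.
- **The Shannon–McMillan–Breiman (SMB) theorem.** The functions $\frac1nI(\mathcal P_n)$ converge a.e. and in $L^1$ to $h:=\mathbb E\big(I(\mathcal P_1\mid\sigma^{-1}\mathcal B)\mid\mathcal I_1\big)$.

## 2. No guess is much better than the true probability

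Let $F$ and $G$ be functions on $\Sigma$ that depend on integers $n,t\ge1$. Write $F\preceq G$ if, for a.e. $x$, there is $C(x)<\infty$ such that
$$F(x)\le G(x)+C(x)\log(2nt)\qquad\text{for all }n,t .$$
If only one index occurs, set the other equal to $1$. Since the inequality holds for all pairs at once, we may later choose $n$ depending on both $t$ and $x$.

A **guess for $\xi$ given $\mathcal F$** is a function $q=\sum_{A\in\xi}1_Aq_A$, where the $q_A\ge0$ are $\mathcal F$-measurable and $\sum_Aq_A\le1$. Thus $q(x)$ is the probability that the guess assigns to the true atom $\xi(x)$. In this section all partitions, $\sigma$-algebras and guesses may depend on $(n,t)$.

**Lemma 1.** *If $q$ is a guess for $\xi$ given $\mathcal F$, then $I(\xi\mid\mathcal F)\preceq-\log q$.*

*Proof.* Put $p_A=m(A\mid\mathcal F)$, which is positive a.e. on $A$, and let $R_{n,t}=q\,2^{I(\xi\mid\mathcal F)}$. Then
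$$\int R_{n,t}\,dm=\sum_A\int_{\{p_A>0\}}1_A\frac{q_A}{p_A}\,dm=\sum_A\int_{\{p_A>0\}}q_A\,dm\le1 .$$
Hence $Z=\sum_{n,t}(nt)^{-2}R_{n,t}$ is finite a.e. Take logarithms in $R_{n,t}\le(nt)^2Z$. ∎

We record three special cases. Taking $q_A=m(A\mid\mathcal G)$ gives
$$I(\xi\mid\mathcal F)\preceq I(\xi\mid\mathcal G)\qquad\text{if }\mathcal G\subset\mathcal F. \tag{1}$$
For a finite partition $\eta$, guessing uniformly among the possible atoms gives
$$I(\xi\mid\eta)(x)\preceq\log\#\{A\in\xi:A\cap\eta(x)\ne\emptyset\}. \tag{2}$$
Lastly, give the atom $\pi^{-1}Q$ of $\mathcal D_t$ the constant weight $3^{-d}\mu(3Q)$, where $3Q$ is the union of the cube $Q$ and its neighbours. If $\pi x\in Q$, then $Q\subset B(\pi x,\sqrt d\,2^{-t})$ and $B(\pi x,2^{-t})\subset3Q$. So
$$-\log\mu\big(B(\pi x,\sqrt d\,2^{-t})\big)\le I(\mathcal D_t)(x)\preceq-\log\mu\big(B(\pi x,2^{-t})\big).$$
Hence, for a.e. $x$,
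$$\underline{\dim}(\mu,\pi x)=\liminf_{t\to\infty}\frac{I(\mathcal D_t)(x)}t,\qquad \overline{\dim}(\mu,\pi x)=\limsup_{t\to\infty}\frac{I(\mathcal D_t)(x)}t. \tag{3}$$

## 3. Two preliminary lemmas

Put $g=h-h_\pi$. The first lemma identifies $g$ as the information per symbol that remains in the code once the point $\pi x$ is known.

**Lemma 2.** *We have $\frac1nI(\mathcal P_n\mid\mathcal A)\to g$ a.e., and $\frac1nH(\mathcal P_n\mid\mathcal A)\to\int g\,dm$.*

*Proof.* Each $S_i$ is a homeomorphism onto its image, and $\pi x=S_{x_1}(\pi\sigma x)$. Therefore $\mathcal P_1\vee\mathcal A=\mathcal P_1\vee\sigma^{-1}\mathcal A$. It follows that, for $0\le j<n$, the function
$$I(\mathcal P_n\mid\mathcal F)-I(\sigma^{-j}\mathcal P_1\mid\mathcal F)=I(\mathcal P_n\mid\sigma^{-j}\mathcal P_1\vee\mathcal F)$$
is the same for $\mathcal F=\sigma^{-j}\mathcal A$ as for $\mathcal F=\sigma^{-j-1}\mathcal A$. That is,
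$$I(\mathcal P_n\mid\sigma^{-j-1}\mathcal A)-I(\mathcal P_n\mid\sigma^{-j}\mathcal A)=f\circ\sigma^j.$$
Summing over $j$ gives
$$I(\mathcal P_n\mid\mathcal A)=I(\mathcal P_n\mid\sigma^{-n}\mathcal A)-\sum_{j<n}f\circ\sigma^j. \tag{4}$$
By the chain rule and (1),
$$\sum_{j<n}I(\mathcal P_1\mid\sigma^{-1}\mathcal B)\circ\sigma^j=I(\mathcal P_n\mid\sigma^{-n}\mathcal B)\preceq I(\mathcal P_n\mid\sigma^{-n}\mathcal A)\preceq I(\mathcal P_n). \tag{5}$$
The integrals satisfy the same inequalities with $\le$. After division by $n$, both ends of (5) tend to $h$ a.e. and in $L^1$, by Birkhoff and SMB. Since $\frac1n\sum_{j<n}f\circ\sigma^j\to h_\pi$ a.e. and in $L^1$, both claims follow from (4). ∎

The second lemma is the only estimate that uses smoothness. For similarities it is just Birkhoff's theorem.

**Lemma 3.** *For a.e. $x$ and all $y,z\in K$,*
$$2^{-n\overline\lambda(x)-o(n)}|y-z|\le|S_{x|n}y-S_{x|n}z|\le2^{-n\underline\lambda(x)+o(n)}|y-z|,$$
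*where the $o(n)$ terms depend on $x$ but not on $y,z$.*

*Proof.* Fix $L$. By compactness there is $\delta>0$ such that, for all $p\in K$ and all words $u$ of length $L$, the ball $B(p,\delta)$ lies in $U$ and $\|S_u'-S_u'(p)\|\le\frac12\kappa(S_u'(p))$ on it. Apply the mean value inequality to $S_u-S_u'(p)$. It shows that $S_u$ multiplies distances in this ball by a factor between $\frac12\kappa(S'_u(p))$ and $2\|S'_u(p)\|$.

Write $x|n=u_0\cdots u_{N-1}v$, with $|u_j|=L$ and $|v|<L$. In computing $S_{x|n}y$ and $S_{x|n}z$, we apply $S_{u_j}$ to two points of $S_{u_{j+1}\cdots u_{N-1}v}(K)$. This set contains $p=\pi\sigma^{(j+1)L}x$, and $S_{u_j}'(p)=M_L(\sigma^{jL}x)$. Its diameter is less than $\delta$ for all but a bounded number of $j$.

The exceptional maps, and $S_v$, change distances by bounded factors, because a $C^1$ diffeomorphism is bi-Lipschitz on compact sets. So there is a constant $C_L$ such that, for $y\ne z$,
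$$\sum_{j<N}\log\frac{\kappa(M_L(\sigma^{jL}x))}2-C_L\le\log\frac{|S_{x|n}y-S_{x|n}z|}{|y-z|}\le\sum_{j<N}\log\big(2\|M_L(\sigma^{jL}x)\|\big)+C_L .$$
After division by $n$, the two bounds converge a.e. to
$$\mathbb E\Big(\frac{\log\kappa(M_L)-1}L\,\Big|\,\mathcal I_L\Big)\qquad\text{and}\qquad\mathbb E\Big(\frac{\log\|M_L\|+1}L\,\Big|\,\mathcal I_L\Big).$$
The exponents are $\mathcal I_L$-measurable, and conditional expectation is a contraction of $L^1$. So as $L\to\infty$ these two functions tend to $-\overline\lambda$ and $-\underline\lambda$ in $L^1$, and hence a.e. along a subsequence. ∎

## 4. A small cube is as good as the point

**Proposition 4.** *For a.e. $x$, the following holds for every $c>0$, with $n=\lceil ct\rceil$ and $t\to\infty$.*

*(i) $I(\mathcal P_n\mid\mathcal D_t)(x)\ge n\,g(x)-o(t)$.*

*(ii) If $c<1/\overline\lambda(x)$, then $I(\mathcal P_n\mid\mathcal D_t)(x)=n\,g(x)+o(t)$.*

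*Proof.* Since $\mathcal D_t\subset\mathcal A$, part (i) follows from (1) and Lemma 2.

For (ii), we guess the word $x|n$ from the cube, $L$ symbols at a time. The idea is that the cube and the first $i$ symbols locate $\pi\sigma^ix$ well enough to predict the next block.

**The guess.** Fix $L$. Choose $s$ such that $H(\mathcal P_L\mid\mathcal D_s)\le H(\mathcal P_L\mid\mathcal A)+1$, and put
$$\psi_L=I(\mathcal P_L\mid\mathcal D_s)+d.$$
For $D\in\mathcal D_t$ and a word $w$, let $\mathcal N(D,w)$ be the set of atoms of $\mathcal D_s$ that meet $\sigma^{|w|}(D\cap[w])$. For a word $u$ of length $L$, put
$$p(u\mid D,w)=\frac1{\#\mathcal N(D,w)}\sum_{E\in\mathcal N(D,w)}m([u]\mid E).$$
An empty average, or a probability conditioned on a null set, is taken to be $0$. Thus $\sum_up(u\mid D,w)\le1$.

For any $n$ and $t$, write each word of length $n$ as $w=u_0\cdots u_{N-1}v$, with $|u_j|=L$ and $|v|<L$. On $D\in\mathcal D_t$ define
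$$q_{[w]}=\ell^{-|v|}\prod_{j<N}p(u_j\mid D,u_0\cdots u_{j-1}).$$
Summing over $v,u_{N-1},\dots,u_0$ in turn gives $\sum_wq_{[w]}\le1$. So this defines a guess $q$ for $\mathcal P_n$ given $\mathcal D_t$.

**Its value at a typical point.** Take $x$ outside the null sets in (i), Lemma 3, Lemma 1 for this guess, and Birkhoff's theorem for $\psi_L$. None of these sets depends on $c$. Let $0<c<1/\overline\lambda(x)$, $n=\lceil ct\rceil$ and $D=\mathcal D_t(x)$.

For $0\le i\le n$, the map $S_{x|i}$ sends the set $\pi\sigma^i(D\cap[x|i])\subset K$ into $\pi D$, which has diameter at most $\sqrt d\,2^{-t}$. By Lemma 3,
$$\max_{0\le i\le n}\operatorname{diam}\pi\sigma^i(D\cap[x|i])\le\sqrt d\;2^{\,n\overline\lambda(x)+o(n)-t}\longrightarrow0 .$$
For large $t$ all these diameters are less than $2^{-s}$. Then each $\mathcal N(D,x|i)$ has at most $2^d$ members, and one of them is $\mathcal D_s(\sigma^ix)$. So, with $x|n=u_0\cdots u_{N-1}v$,
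$$p(u_j\mid D,u_0\cdots u_{j-1})\ge2^{-d}\,m\big([u_j]\mid\mathcal D_s(\sigma^{jL}x)\big)=2^{-\psi_L(\sigma^{jL}x)}.$$
Therefore
$$-\log q(x)\le\sum_{j<N}\psi_L(\sigma^{jL}x)+L\log\ell .$$
Put $G_L=\frac1L\mathbb E(\psi_L\mid\mathcal I_L)$. By (i), Lemma 1 and Birkhoff's theorem,
$$g(x)\le\liminf_{t\to\infty}\frac{I(\mathcal P_n\mid\mathcal D_t)(x)}n\le\limsup_{t\to\infty}\frac{I(\mathcal P_n\mid\mathcal D_t)(x)}n\le G_L(x). \tag{6}$$

**Closing the gap.** Let $G=\inf_LG_L$. An admissible $c$ exists for a.e. $x$, so (6) gives $G\ge g$ a.e. On the other hand, by the choice of $s$ and Lemma 2,
$$\int G\,dm\le\frac{H(\mathcal P_L\mid\mathcal A)+1+d}L\longrightarrow\int g\,dm\qquad(L\to\infty).$$
Hence $G=g$ a.e., and (6) proves (ii). ∎

## 5. Proof of the theorems

Let $\mathcal D$ and $\mathcal E$ be finite partitions, with $\mathcal D$ refining $\mathcal E$. Expanding $I(\mathcal P_n\vee\mathcal D\mid\mathcal E)$ by the chain rule in both orders gives
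$$I(\mathcal D\mid\mathcal E)=I(\mathcal P_n\mid\mathcal E)-I(\mathcal P_n\mid\mathcal D)+I(\mathcal D\mid\mathcal P_n\vee\mathcal E). \tag{7}$$
Below, all functions are evaluated at a fixed typical $x$, and $n=\lceil ct\rceil$.

### Proof of Theorem A

Use (7) with $\mathcal D=\mathcal D_t$ and $\mathcal E$ trivial. The first term on the right is $nh+o(t)$, by SMB.

Suppose $0<c<1/\overline\lambda$. The last term of (7) is nonnegative, so Proposition 4(ii) gives
$$I(\mathcal D_t)\ge n(h-g)-o(t)=ct\,h_\pi-o(t).$$

Suppose $c>1/\underline\lambda$. By Lemma 3, the set $\pi(\mathcal P_n(x))=S_{x|n}(K)$ has diameter less than $2^{-t}$ for large $t$. So $\mathcal P_n(x)$ meets at most $2^d$ atoms of $\mathcal D_t$, and the last term of (7) is $o(t)$ by (2). Proposition 4(i) now gives
$$I(\mathcal D_t)\le ct\,h_\pi+o(t).$$

Divide by $t$ and use (3). Then let $c\uparrow1/\overline\lambda$ in the first estimate and $c\downarrow1/\underline\lambda$ in the second. ∎

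### Proof of Theorem B

Let $\mathcal D_t^j$ be the dyadic partition associated with $\pi_j$, and let $\mathcal D^0_t$ be trivial. Then $\mathcal D_t^j$ refines $\mathcal D_t^{j-1}$, so
$$I(\mathcal D_t)=\sum_{j=1}^kI(\mathcal D^j_t\mid\mathcal D^{j-1}_t). \tag{8}$$
Assume $\lambda_1\le\cdots\le\lambda_k$ at $x$. Fix $j$ and $0<c<1/\lambda_j$.

The $C^1$ IFS $\Phi_1\times\cdots\times\Phi_i$ has block diagonal derivatives, so its upper exponent at $x$ is $\max(\lambda_1,\dots,\lambda_i)=\lambda_i$. Proposition 4(ii) therefore applies to it for every $1\le i\le j$. Together with SMB for $i=0$, this gives
$$I(\mathcal P_n\mid\mathcal D_t^i)=n(h-h_{\pi_i})+o(t)\qquad(0\le i\le j).$$
So (7) becomes
$$I(\mathcal D^j_t\mid\mathcal D^{j-1}_t)=ct\,(h_{\pi_j}-h_{\pi_{j-1}})+I(\mathcal D^j_t\mid\mathcal P_n\vee\mathcal D^{j-1}_t)+o(t).$$

As $y$ ranges over $\mathcal P_n(x)\cap\mathcal D_t^{j-1}(x)$, the first $j-1$ components of $\pi y$ stay in one dyadic cube of side $2^{-t}$. By Lemma 3 for $\Phi_j$, the $j$-th component stays in a set of diameter at most $2^{-n\lambda_j+o(n)}$. This set meets at most $(2^{\,t-n\lambda_j+o(n)}+2)^{d_j}$ dyadic cubes of side $2^{-t}$. By (2),
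$$0\le I(\mathcal D^j_t\mid\mathcal P_n\vee\mathcal D^{j-1}_t)\le d_j(1-c\lambda_j)\,t+o(t).$$
Divide by $t$, let $t\to\infty$, and then let $c\uparrow1/\lambda_j$. We obtain
$$\lim_{t\to\infty}\frac{I(\mathcal D^j_t\mid\mathcal D^{j-1}_t)}t=\frac{h_{\pi_j}-h_{\pi_{j-1}}}{\lambda_j}.$$
The theorem follows from (8) and (3). ∎

## 6. Comparison with the original proof

| Task | In [FH] | Here |
|---|---|---|
| Pass from the point to a finite scale | Differentiation of measures and an integrable maximal function (§3) | One explicit guess and Lemma 1 |
| Average along the orbit | Maker's theorem (§4.2, §6) | Birkhoff's theorem for a fixed function |
| Find the contribution of one factor | Rokhlin disintegration and a transformation rule for fibre measures (§6) | Identity (7) |
| Add the contributions | Two Ledrappier–Young arguments (§7.1) | Identity (8) |

The SMB theorem is often proved with a Maker-type lemma, but citing it does not bring that lemma back. What we use of it follows from Lemma 1, as in [AC]. Indeed, (5) gives $\liminf\frac1nI(\mathcal P_n)\ge h$ a.e. The guess $q_{[w]}=\ell^{-|v|}\prod_jm([u_j])$ bounds the upper limit by $\frac1L\mathbb E(I(\mathcal P_L)\mid\mathcal I_L)$. The integral of this bound is
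$$\frac1LH(\mathcal P_L)=\frac1L\sum_{i<L}H(\mathcal P_1\mid\sigma^{-1}\mathcal P_i)\longrightarrow H(\mathcal P_1\mid\sigma^{-1}\mathcal B)=\int h\,dm,$$
where $\mathcal P_0$ is trivial. The gap then closes exactly as in Proposition 4.

## References

[AC] P. Algoet and T. Cover, *A sandwich proof of the Shannon–McMillan–Breiman theorem*, Ann. Probab. 16 (1988), 899–909.

[Ba] A. Barron, *Logically smooth density estimation*, Ph.D. thesis, Stanford University, 1985.

[BRH] A. Brown and F. Rodriguez Hertz, *Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures*, arXiv:2611.41798.

[BSS] B. Bárány, K. Simon and B. Solomyak, *Self-similar and Self-affine Sets and Measures*, Math. Surveys Monogr. 276, Amer. Math. Soc., 2023.

[Fe] D.-J. Feng, *Dimension of invariant measures for affine iterated function systems*, Duke Math. J. 172 (2023); arXiv:1901.01691.

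[FH] D.-J. Feng and H. Hu, *Dimension theory of iterated function systems*, Comm. Pure Appl. Math. 62 (2009), 1435–1500; arXiv:1002.2036.

[FJ] K. Falconer and X. Jin, *Exact dimensionality and projections of random self-similar measures and sets*, J. London Math. Soc. 90 (2014); arXiv:1212.1345.

[LY] F. Ledrappier and L.-S. Young, *The metric entropy of diffeomorphisms I, II*, Ann. of Math. 122 (1985), 509–574.

[Mu] S. Mukherjee, *Exact dimensionality of stationary measures for random diffeomorphisms with all Lyapunov exponents equal and negative*, arXiv:2609.10538.

[Na] Y. Nakajima, *Exact dimensionality of projected measures for expanding rational semigroups*, arXiv:2606.25474.

[Pa] W. Parry, *Topics in Ergodic Theory*, Cambridge University Press, 1981.

[To] Y. Tong, *Ledrappier–Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Part 3: full formula with arbitrary multiplicities*, arXiv:2610.31086.

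[Wa] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.

[Yo] L.-S. Young, *Dimension, entropy and Lyapunov exponents*, Ergodic Theory Dynam. Systems 2 (1982), 109–124.
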